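\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teosn}{Theorem}
\newtheorem*{corsn}{Corollary}

\title{On the Lyapunov instability of non strict minima\\ beyond polynomial boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Lyapunov instability at every point of a hypersurface of minima of a potential $g\circ f$, where $f$ is definable in an arbitrary o-minimal structure and $g$ is any $C^2$ function that is positive except at zero. Zero need not be a regular value of $f$, and the structure need not be polynomially bounded. The result extends to singular minimum sets whose tangent cone has codimension at most one. In particular, with two degrees of freedom every non strict minimum of a definable $C^2$ potential is unstable. Manifolds of minima of any codimension are covered when $g$ is monotone on each side of zero and $f$ satisfies a \L ojasiewicz inequality.
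\end{abstract}

\section{Introduction}

By the Lagrange--Dirichlet Theorem, a mechanical system is Lyapunov stable at each strict local minimum of its potential. The oscillating examples of Painlev\'e and of Laloy \cite{La} show that the converse fails for smooth potentials, and Lyapunov \cite{Ly} asked whether it holds for analytic ones. For critical points that are not minima we refer to \cite{Pa}, \cite{Yu} and \cite{BJK}. At a non strict minimum, conservation of energy forbids motions asymptotic to the equilibrium. The escaping motions have to be found at small positive energies, inside ever thinner channels around the minimum set.

Laloy and Peiffer \cite{LP} found them for analytic potentials with two degrees of freedom, and Wiener \cite{Wi} for manifolds of minima with nondegenerate normal Hessian. Burgos, Maderna and Paternain \cite{BMP} proved instability on the hypersurface $f=0$ for $U=g\circ f$, where zero is a regular value of the $C^3$ function $f$, and $g\geq0$ is a $C^2$ function vanishing only at zero. Burgos and Paternain extended this to potentials with $dU(\nabla\phi)=O(U)$ for some regular function $\phi$ \cite{BP1}. They also treated an open dense set of non strict minima of analytic potentials in dimension three \cite{BP2}.

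Recently Beretti, Jentzen and Kuckuck \cite{BJK} answered Lyapunov's question. They prove the converse for $C^\infty$ kinetic metrics and for $C^{1,1}$ potentials definable in a \emph{polynomially bounded} o-minimal structure. Recall that an o-minimal structure is a class of subsets of the spaces $\R^l$, called definable, which contains the semialgebraic sets, is closed under Boolean operations, products and projections, and whose members in $\R$ are finite unions of points and intervals. A function is definable if its graph is. The structure is polynomially bounded if every definable function of one variable grows at most like a power. This excludes flat functions and variable exponents. Both occur in the o-minimal structure $\R_{\rm an,exp}$ generated by the restricted analytic functions and the exponential (see \cite{DM}).

In this paper we remove the regular value assumption of \cite{BMP} for definable $f$, without asking for polynomial boundedness. Let $\Omega\subset\R^n$ be open, $n\geq2$, with a Riemannian metric of class $C^2$, which need not be definable. We study the equation
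\begin{equation}\label{Newton}
\nabla_{\dot x}\dot x=-\nabla U(x)
\end{equation}
for the following potentials.

\bigskip
\noindent\textbf{Hypothesis.}
{\it $U=g\circ f$, where $f\in C^2(\Omega,\R)$ is definable in some o-minimal structure, and $g\in C^2(\R,\R)$ vanishes at zero and is positive at all the other values of $f$.}
\bigskip

Let $M=f^{-1}(0)=U^{-1}(0)$. The tangent cone of $M$ at $p$ is the set of limits of $t_j(x_j-p)$ with $t_j\geq0$, $x_j\in M$ and $x_j\to p$. It is a definable set. We write $\dim_pM$ for the local dimension of $M$ at $p$.

\begin{teosn}
Let $p\in M$ and let $d$ be the dimension of the tangent cone of $M$ at $p$. The equilibrium $(p,{\bf 0})$ is Lyapunov unstable in each of the following cases.
\begin{enumerate}
\item[(a)] $d\geq n-1$.
\item[(b)] $d=\dim_pM\geq1$, the function $g$ is monotone on each side of zero, and $|f|\geq c\,{\rm dist}(\cdot,M)^k$ near $p$ for some $c,k>0$.
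\end{enumerate}
\end{teosn}

\begin{corsn}
\begin{enumerate}
\item If $M$ is a $C^1$ hypersurface, then all of its points are Lyapunov unstable.
\item If $n=2$, every non strict local minimum of a $C^2$ potential definable in an o-minimal structure is Lyapunov unstable.
\end{enumerate}
\end{corsn}

Both items follow from (a); for the second take $f=U-U(p)$ and $g(s)=s$. The first contains the theorem of \cite{BMP}. Indeed, near a regular point a $C^3$ function is a coordinate of a $C^3$ chart, and in that chart the Euclidean metric is of class $C^2$. The dimension condition in (b) holds whenever $M$ is a $C^1$ submanifold of positive dimension. The inequality in (b) concerns $f$ and not $U$, which may be flat. It holds automatically if $f$ is analytic, or definable in a polynomially bounded structure \cite{DM}.

As examples, the origin is unstable for each of the potentials
\[
|y-x^2|^{4+x},\qquad g(y^2-x^3)\ \text{ with }\ g(s)=e^{-1/s^2}\bigl(2+\sin s^{-4}\bigr),\qquad |y-x^2|^{4+x}+|z-x^3|^{6-x}.
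\]
None of the results above applies to them. In the first and the third the order of vanishing varies along $M$, while the second is flat, oscillates and has a singular minimum set.

One would like to know that every non strict minimum of a definable potential is unstable, in every o-minimal structure. We obtain this in full only for $n=2$. For $n\geq3$ we do not treat cusps with $d<\min(\dim_pM,n-1)$, nor codimension at least two without the conditions in (b). The theorem of \cite{BJK} covers all cusps in the polynomially bounded case, so neither theorem contains the other.

As in \cite{BMP} we rescale time, and as in \cite{Pa} and \cite{BP1} we follow the momentum along a vector field. The convergence of constrained motions to geodesics goes back to \cite{RU}. The new difficulty is that the logarithmic derivative of the width of the channel is unbounded as the energy tends to zero, so a narrowing channel can turn the particle back. In codimension one we show that the channel can be crossed, either away from $p$ or towards $p$, in a direction in which it essentially widens. In higher codimension a theorem of Fefferman and Shvartsman shows that the transversal energy is amplified only by a small power of the size of the channel.

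\section{Proof of the instability}

\subsection{Definable families}

We use freely the monotonicity theorem, $C^l$ cell decomposition, definable choice and the inequality $\dim(\overline Z\setminus Z)<\dim Z$, see \cite{Dr1}. We also need the following result.

\begin{teo}[\cite{Dr2}, see also \cite{LS}]\label{Hausdorff}
If nonempty compact sets of dimension less than $d$ belong to one definable family and converge in the Hausdorff metric, then their limit is definable and has dimension less than $d$.
\end{teo}

A \emph{sector} is a set $\Gamma=(0,\delta_0)\times B$, where $B\subset\R^{d-1}$ is a bounded open box (a point if $d=1$). We write $y=(\rho,\theta)$ for its points and $D=\rho\,\partial_\rho$. To \emph{shrink} is to replace $\Gamma$ by a smaller sector. A definable subset of $\Gamma$ of dimension less than $d$ can be avoided by shrinking, because its closure does not contain $\{0\}\times B$. Hence, after shrinking, a definable function on $\Gamma$ is $C^l$ and each of its derivatives up to order $l$ has a fixed sign: positive, negative or zero.

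By a \emph{family} we mean either a definable function $\varphi(y,s)$ with $s\to0^+$, or a sequence $\varphi_j(y)=\varphi(y,\lambda_j)$ with $\varphi$ definable and arbitrary vector parameters $\lambda_j$. Functions are set equal to zero where they are undefined. For sequences, shrinking includes passing to a subsequence. A property holds \emph{eventually} if it holds on each compact subset of $\Gamma$ for all small $s$, or for all large $j$.

\begin{lema}\label{Families}
Let $\varphi$ be a family and $l\geq1$. After shrinking:
\begin{enumerate}
\item Eventually $\varphi$ is $C^l$, and $\varphi$ and each of its partial derivatives up to order $l$ have a fixed sign. For a family $\varphi(y,s)$ this includes the derivatives in $s$.
\item If $\varphi$ is pointwise bounded, or tends pointwise to zero, then the same holds uniformly on compact sets for $\varphi$ and its $y$-derivatives up to order $l$.
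\item If $\varphi(y,s)$ has a finite pointwise limit $\varphi_0(y)$, then $\varphi_0$ is definable, and $\varphi-\varphi_0$ and $s\,\partial_s\varphi$ tend to zero as in item 2.
\end{enumerate}
\end{lema}

\begin{proof}
1. For $\varphi(y,s)$ take a $C^l$ cell decomposition adapted to $\varphi$, to these signs and to $s=0$. After shrinking, one cell contains a set $\{y\in\Gamma,\ 0<s<s_0(y)\}$ with $s_0$ continuous and positive.

For a sequence, let $Z_j$ be the closure of the set of points near which $\varphi_j$ fails to be $C^l$ with constant signs, with a point added if it is empty. A subsequence of $(Z_j)$ converges, and by Theorem \ref{Hausdorff} we may shrink so as to avoid the limit. Each compact box in $\Gamma$ then misses $Z_j$ for large $j$. A further subsequence fixes the signs at one point, and hence eventually everywhere.

2. Use item 1 with $l+1$. On a compact box, a function that is monotone in each variable, in a fixed direction, lies between its values at two vertices. A derivative $\partial_i\varphi$ that is monotone in the $i$-th variable lies between two difference quotients of $\varphi$ with a fixed step. The claim follows by induction on the order.

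3. The limit is given by a first order formula. For fixed $y$ the definable function $s\,\partial_s\varphi$ has a limit, which is zero because $\varphi$ is bounded. Apply item 2.
\end{proof}

\begin{lema}\label{Dini}
Let $z$ be a bounded definable map on $\Gamma$. After shrinking, $z$ is $C^4$ and there is an increasing definable $C^2$ function $\beta(\rho)$ with
\[
\sqrt\rho\leq\beta,\qquad D\beta\leq\beta,\qquad \int_0^{\delta_0}\beta\,\frac{d\rho}{\rho}<\infty,
\]
such that $\partial_\theta z$ and $\partial^2_\theta z$ are bounded, and $Dz$, $D^2z$ and $D\partial_\theta z$ are $O(\beta)$.
\end{lema}

\begin{proof}
Let $\varphi$ be a bounded definable function. After shrinking, $\partial_{\theta_i}\varphi$ is monotone in $\theta_i$, so it is bounded over a smaller box. Also $D\varphi$ has a fixed sign and is monotone in each $\theta_i$. Over a smaller box we then have $|D\varphi(\rho,\theta)|\leq|D\varphi(\rho,\theta^*)|$ for a fixed vertex $\theta^*$. This bound is integrable against $d\rho/\rho$, because $\varphi(\cdot,\theta^*)$ is monotone and bounded. Being definable, it tends to zero.

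Apply this to the components of $z$, and then to those of $Dz$ and $\partial_\theta z$. Let $\beta$ be $\sqrt\rho$ plus the sum of the bounds. It is definable, positive and tends to zero, so it is $C^2$ and increasing near zero. The limit of $D\beta/\beta$ is at most $1/2$ because $\beta\geq\sqrt\rho$.
\end{proof}

\subsection{Coordinates and guiding fields}

After an affine change, $p=0$ and the metric is Euclidean at $0$. The unit vectors of the tangent cone form a definable set $\Sigma$ of dimension $d-1$. Put $m=n-d$. Near a generic point of $\Sigma$ there is a definable $C^4$ chart $\omega(\theta,u)$ of the unit sphere, defined on a neighborhood of $\overline B\times\{u\in\R^m:|u|\leq1\}$, in which $\Sigma=\{u=0\}$.

Consider the triples $(\rho,\theta,u)$ with $\theta\in B$, $|u|\leq1$ and $\rho\,\omega(\theta,u)\in M$. On them $u\to0$ uniformly as $\rho\to0$. Their projection to $(\rho,\theta)$ is definable and accumulates at every point of $\{0\}\times B$, so it contains a sector $\Gamma$.

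If $d=n$, this says that $M$ contains a truncated open cone. A short geodesic from $0$ into this cone solves \eqref{Newton} at any constant speed, which proves instability. From now on $m\geq1$.

Let $z:\Gamma\to\R^m$ be any definable map with $|z|\leq1$ and $\rho\,\omega(\theta,z(y))\in M$, and let $\beta$ be given by Lemma \ref{Dini}. After shrinking we have $C^4$ coordinates
\[
x=\rho\,\omega(\theta,z(y)+r),\qquad y=(\rho,\theta)\in\Gamma,\quad r\in\R^m,\quad |r|<1/2,
\]
in which $S=\{r=0\}$ is contained in $M$. For $a\in\R^{d-1}$ define, in these coordinates,
\[
X_a=D+\beta(\rho)\,a\cdot\partial_\theta .
\]

\begin{lema}\label{Geometry}
Fix $a$, let $X=X_a$ and $V=X/\|X\|$, and let $\xi^\perp$ be the component of a vector $\xi$ orthogonal to $V$. Uniformly for small $\rho$, the norm $\|\dot x\|$ is comparable to $|\dot\rho|+\rho|\dot\theta|+\rho|\dot r|$, we have $\|X\|=\rho\,(1+O(\beta))$, and
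\begin{equation}\label{convex}
\langle\nabla_\xi V,\xi\rangle\geq\frac{\|\xi^\perp\|^2-C\beta\,\|\xi\|\,\|\xi^\perp\|}{\|X\|}.
\end{equation}
\end{lema}

\begin{proof}
The first claim holds because $Dz$ and $\partial_\theta z$ are bounded. As a vector of $\R^n$,
\[
X=x+\rho\,\bigl[\,\partial_u\omega\,Dz+\beta\,(\partial_\theta\omega+\partial_u\omega\,\partial_\theta z)\,a\,\bigr].
\]
By Lemma \ref{Dini}, the bracket and its derivatives by $D$, $\partial_\theta$ and $\partial_r$ are $O(\beta)$. The Christoffel symbols in the original coordinates are bounded and $\rho\leq\beta$. This gives the estimate on $\|X\|$ and $\nabla X={\rm Id}+O(\beta)$. Finally $\nabla_\xi V=(\nabla_\xi X)^\perp/\|X\|$, which gives \eqref{convex}.
\end{proof}

Let $\theta_0$ denote the center of the current box $B$, and $B'$ the concentric closed box of half the size.

\begin{lema}\label{Geodesic}
There is a constant $C_0>0$, not affected by further shrinking, with the following property. If $\delta$ is small, then for every $\rho_0\in(0,\delta)$ there is a geodesic of $S$ of the form $\theta=\gamma(\rho)$, $\rho_0\leq\rho\leq\delta$, with values in the interior of $B'$ and $|D\gamma|\leq C_0\beta$.
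\end{lema}

\begin{proof}
Take $V=D/\|D\|$, which is tangent to $S$. Let $c$ be the geodesic of $S$ that starts at $(\rho_0,\theta_0)$ with velocity $V$. Then
\[
\frac{d}{dt}\langle V,\dot c\rangle=\langle\nabla_{\dot c}V,\dot c\rangle,\qquad \|\dot c^\perp\|^2=1-\langle V,\dot c\rangle^2 .
\]
By \eqref{convex}, while $\langle V,\dot c\rangle>0$ the norm $\|\dot c^\perp\|$ decreases whenever it exceeds $C\beta$. Since $\beta$ is increasing, a continuity argument gives $\|\dot c^\perp\|\leq C\beta$ and $\dot\rho\geq1/2$. Hence $|D\gamma|\leq C_0\beta$. The total change of $\theta$ is at most $C_0\int_0^\delta\beta\,d\rho/\rho$, which is small with $\delta$.
\end{proof}

Let $\V$ be the finite set of definable fields $X_a$ with $a\in\{-C_0,C_0\}^{d-1}$, so that $\V=\{D\}$ if $d=1$. The field
\[
X_\gamma=D+D\gamma(\rho)\cdot\partial_\theta
\]
need not be definable. However, it is a convex combination of the fields in $\V$, with coefficients that are $C^1$ functions of $\rho$. This is how definability will be applied to it.

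The order of the choices below is always the same. All the shrinking is done first. Then $\delta$ is taken small, and finally $\rho_0\in(0,\delta/2)$ is arbitrary. Put $K=[\rho_0,\delta]\times B'$. A \emph{guiding field} over $K$ is one of
\[
V=X/\|X\|,\quad X\in\V\cup\{D\}\quad(\text{outward}),\qquad\qquad V=-X_\gamma/\|X_\gamma\|\quad(\text{inward}).
\]
Every guiding field satisfies $dr(V)=0$.

\subsection{Crossing the sector}

Given $\varepsilon_j\to0^+$ and constants $U_j$, put $G=(U-U_j)/\varepsilon_j^2$. The solutions of
\begin{equation}\label{Rescaled}
\nabla_{\dot x}\dot x=-\nabla G(x)
\end{equation}
are those of \eqref{Newton} with the speed divided by $\varepsilon_j$. We consider one solution for each $j$ and omit the index. In every application, conservation of energy will guarantee $G\geq0$ and $|r|<1/4$ as long as $y\in K$. For a guiding field $V$ define
\[
\Delta=\tfrac12\|\dot x-V\|^2+G,\qquad W(t)=\int_0^t dG(V)\,dt' .
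\]
By conservation of energy, $\Delta+\langle V,\dot x\rangle$ is constant. Therefore
\begin{equation}\label{Delta}
\dot\Delta=-\langle\nabla_{\dot x}V,\dot x\rangle+\dot W.
\end{equation}
We follow the motion on the maximal interval $[0,T]$ on which $y\in K$ and $\Delta\leq1/200$. There $\|\dot x\|\leq2$ and $|\dot\rho|\geq1/2$, so $T\leq2\delta$. We say that the motions \emph{cross} if, for large $j$, $\rho(T)=\delta$ in the outward case and $\rho(T)=\rho_0$ in the inward case.

The \emph{standard initial conditions} are $G=0$ and $\dot x=V$, with $y=(\rho_0,\theta_0)$ in the outward case and $y=(\delta,\gamma(\delta))$ in the inward case. They give $G\leq1/2$ for all times. The symbol $o(1)$ refers to $j\to\infty$ with $\rho_0$ fixed, and is uniform on $[0,T]$.

\begin{lema}\label{Outward}
If $V$ is outward, the initial conditions are standard and $W\leq o(1)$, then the motions cross.
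\end{lema}

\begin{proof}
Let $\eta_j=\max W\geq0$ and $\tilde\Delta=\Delta-W+\eta_j$. Then $\tilde\Delta\geq\Delta\geq0$ and $\tilde\Delta(0)=\eta_j\to0$. Since $\beta$ increases along the motion, \eqref{convex} and \eqref{Delta} give
\[
\frac{d}{dt}\,\frac{\tilde\Delta}{\beta}\leq\frac{2C\|\dot x^\perp\|-\|\dot x^\perp\|^2/\beta}{\|X\|}\leq\frac{C'\beta-\|\dot x^\perp\|}{\|X\|}.
\]
Hence, with $C''$ independent of $\rho_0$ and $\delta$,
\[
\frac{\Delta}{\beta}+\int_0^t\frac{\|\dot x^\perp\|}{\|X\|}\,dt'\leq\frac{\eta_j}{\beta(\rho_0)}+C''\int_0^\delta\beta\,\frac{d\rho}{\rho}.
\]
Moreover $\rho|\dot\theta|\leq C(\beta+\|\dot x^\perp\|)$. If $\delta$ was taken small and $j$ is large, then $\Delta<1/200$ and $\theta$ stays in the interior of $B'$. The interval can only end at $\rho=\delta$.
\end{proof}

From here on, unless we say otherwise, constants may depend on $\rho_0$ but not on $j$.

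\begin{lema}\label{Inward}
If $V$ is inward and $\E=\Delta+|\theta-\gamma(\rho)|^2$, then
\[
\E(t)\leq\E(0)+C\int_0^t\E\,dt'+C\max|r|+W(t).
\]
If $\max\E\to0$, the motions cross.
\end{lema}

\begin{proof}
Let $\xi=\dot x-V$. Since $V$ is a unit field,
\[
\langle\nabla_{\dot x}V,\dot x\rangle=\langle\nabla_\xi V,\xi\rangle+\langle\nabla_VV,\xi\rangle .
\]
The geodesic is $C^3$, so $\nabla_VV$ is $C^1$, and on the geodesic it is normal to $S$. Thus
\[
\nabla_VV=\sum_i\kappa_i(\rho)\nabla r_i+O\bigl(|r|+|\theta-\gamma(\rho)|\bigr)
\]
with $\kappa_i$ of class $C^1$. We have $\langle\nabla r_i,\xi\rangle=\dot r_i$, and integration by parts gives $\int\kappa_i\dot r_i=O(\max|r|)$. The field $V$ annihilates $\theta-\gamma(\rho)$, so the time derivative of this function is $O(\|\xi\|)$. The inequality now follows from \eqref{Delta} and $\|\xi\|^2\leq2\Delta$. The last claim holds because $\gamma$ takes values in the interior of $B'$.
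\end{proof}

Gronwall's inequality gives the following.

\begin{cor}\label{InwardCor}
If $V$ is inward, the initial conditions are standard, $\max|r|\to0$ and $W(t)\leq C\int_0^t\Delta\,dt'+o(1)$, then the motions cross.
\end{cor}

\subsection{Codimension one}

Suppose $m=1$. For $y\in\Gamma$, choose definably a component $[z_-(y),z_+(y)]$ of the set of $u\in[-1,1]$ with $\rho\,\omega(\theta,u)\in M$. After shrinking, either $z_-<z_+$ everywhere or $z_-=z_+$ everywhere.

Apply Lemma \ref{Families} to the values of $f$ at $u=z_\pm\pm s$. Just above $z_+$ and just below $z_-$, the function $f$ has a fixed nonzero sign, and $|f|$ increases away from the interval with nonzero derivative. On these two \emph{sides} we write $U=g_\pm(|f|)$, where $g_\pm(s)$ is $g(s)$ or $g(-s)$. The level sets $|f|=s$ on the two sides are eventually graphs
\[
u=z_\pm(y)\pm w_\pm(y,s),
\]
with $w_\pm$ definable, positive and increasing in $s$. By Lemma \ref{Families}, $w_\pm(\cdot,s)\to0$ in $C^2$ on compact sets. The reflection $u\mapsto-u$ exchanges the sides.

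\begin{lema}\label{Thick}
If $z_-<z_+$ and both $g_\pm$ are nondecreasing near zero, there are crossing motions.
\end{lema}

\begin{proof}
Take $z=(z_++z_-)/2$ and let $h=(z_+-z_-)/2$. This function is positive and tends to zero with $\rho$, so $Dh>0$ after shrinking. The level sets are $r=\pm(h+w_\pm)$, and on them
\[
dU(D)=-|\partial_rU|\,D(h+w_\pm),
\]
which is eventually nonpositive. For $|r|\leq h$ we have $dU=0$. Take $U_j=0$, any $\varepsilon_j\to0^+$, the outward field $D/\|D\|$ and standard initial conditions with $r=0$. Then $W\leq0$ and Lemma \ref{Outward} applies.
\end{proof}

In the remaining cases we take $z=z_+$. On the upper side $r>0$ consider the slope $A=-\partial_yf/\partial_rf$, regarded as the one-form $\sum A_i\,dy_i$. Thus
\[
df=\partial_rf\,(dr-A),\qquad \partial_yw_+(y,s)=A(y,w_+(y,s)).
\]
It follows that $A\to0$ as $r\to0^+$, and Lemma \ref{Families}, with $r$ as the parameter, gives $\partial_yA\to0$. Differentiating again, $\partial_i\partial_lw_+=\partial_iA_l+A_i\,\partial_rA_l$. So, uniformly on compact sets,
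\begin{equation}\label{slope}
A\to0,\qquad\partial_yA\to0,\qquad A_i\,\partial_rA_l\to0,\qquad\text{and hence }|A|^2\leq r\text{ eventually}.
\end{equation}

We shrink so that, for each $X\in\V$, the functions $Xw_\pm$ eventually have fixed signs, and $Xw_\pm$ and $Xw_\pm/w_\pm$ are monotone in $s$. There is then a direction in which the upper side widens. If $Xw_+\geq0$ for some $X\in\V$, put $\W=\{X\}$ and let $V$ be the corresponding outward field. Otherwise put $\W=-\V$ and let $V$ be the inward field. In both cases
\begin{equation}\label{widen}
Xw_+\geq0\quad\text{for all }X\in\W,
\end{equation}
and $V=\tilde X/\|\tilde X\|$, where $\tilde X$ is a convex combination of $\W$ with coefficients depending only on $\rho$. We call $V$ the \emph{widening field}.

\begin{lema}\label{Wells}
If $g_+$ is not nondecreasing on any interval $(0,b)$, there are crossing motions.
\end{lema}

\begin{proof}
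Let $b_j\to0^+$. There are $0<a_j<a_j'<b_j$ with $g_+(a_j')<g_+(a_j)<g_+(b_j)$. So $g_+$ attains its minimum $U_j$ over $[a_j,b_j]$ at an interior point $c_j$. Put $\varepsilon_j^2=g_+(a_j)-U_j$. Take the widening field and standard initial conditions on the level $|f|=c_j$ of the upper side. Since $G\leq1/2$, the motion stays in $a_j<|f|<b_j$. Hence $G\geq0$, $r>0$ and $\max r\to0$.

Define
\[
\psi=-\frac{df(V)}{\langle\nabla r,\nabla f\rangle}=\frac{A(\tilde X)}{\|\tilde X\|\,\bigl(\|\nabla r\|^2-A(\nabla r)\bigr)} .
\]
For $X\in\W$ the function $A(X)$ is nonnegative, monotone in $r$ and tends to zero with $r$. Therefore $\partial_rA(\tilde X)\geq0$. Together with \eqref{slope} this gives
\[
\psi=o(1),\qquad\partial_y\psi=o(1),\qquad\partial_r\psi\geq-o(1).
\]
By \eqref{Rescaled},
\begin{equation}\label{normal}
\ddot r=-F+O(1),\qquad F=\langle\nabla r,\nabla G\rangle .
\end{equation}
Since $dG$ is a multiple of $df$, we have $dG(V)=-\psi F=\psi\,\ddot r+o(1)$. Integrating by parts,
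\[
W(t)=-\int_0^t\partial_r\psi\;\dot r^2\,dt'+o(1)\leq o(1).
\]
Lemma \ref{Outward} or Corollary \ref{InwardCor} applies.
\end{proof}

The same holds for $g_-$ by reflection. It remains to consider the case in which
\begin{equation}\label{thin}
z_-=z_+\quad\text{and both $g_\pm$ are nondecreasing near zero.}
\end{equation}
We take $U_j=0$. On the respective sides,
\begin{equation}\label{work}
dG(V)=-|\partial_rG|\;Vw_\pm .
\end{equation}
Here $r\,\partial_rG\geq0$, and $F=(\|\nabla r\|^2+o(1))\,\partial_rG$ as $r\to0$. One side may narrow while the other widens, and $g_+$ and $g_-$ are unrelated. To compare the sides we first select the energies.

\begin{lema}\label{Energies}
There are $\varepsilon_j\to0^+$ and $s_j^\pm\to0^+$ with $g_\pm(s_j^\pm)=\varepsilon_j^2$ such that, with $w_j^\pm=w_\pm(\cdot,s_j^\pm)$, eventually
\begin{equation}\label{profile}
G\leq2|r|/w_j^\pm\qquad\text{for }\ 0\leq\pm r\leq w_j^\pm .
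\end{equation}
\end{lema}

\begin{proof}
Shrink so that the $y$-derivatives of $\partial_sw_\pm/w_\pm$ have fixed signs, and exhaust $\Gamma$ by compact boxes $K_j$. Fix $j$. For all small $s$, the function $\partial_s\log w_\pm$ attains its maximum over $K_j$ at a fixed vertex $y^\pm$. Let $s_\pm(e)$ be the least $s>0$ with $g_\pm(s)=e$, and put
\[
h_\pm(e)=w_\pm(y^\pm,s_\pm(e)),\qquad P(e)=h_+(e)\,h_-(e)/e .
\]
Since $U$ is $C^2$ and minimal on $S$, we have $U\leq Cr^2$ over $K_j$. So $P$ has a positive infimum on a small interval $(0,e_j]$, with $e_j\leq1/j$. Choose $E_j=\varepsilon_j^2$ in that interval with $P(E_j)$ at most twice the infimum, and let $s_j^\pm=s_\pm(E_j)$.

Consider a point over $K_j$ with $0<\pm r\leq w_j^\pm$, and let $e\leq E_j$ be the value of $U$ there. Both ratios $h_\pm(e)/h_\pm(E_j)$ are at most one. By the choice of the vertices,
\[
\frac{|r|}{w_j^\pm(y)}\geq\frac{w_\pm(y,s_\pm(e))}{w_\pm(y,s_j^\pm)}\geq\frac{h_\pm(e)}{h_\pm(E_j)}\geq\frac{e\,P(e)}{E_j\,P(E_j)}\geq\frac G2 .\qedhere
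\]
\end{proof}

With these energies we use standard initial conditions with $r=0$. The motions stay in $-w_j^-<r<w_j^+$, so $\max|r|\to0$.

\begin{lema}\label{Impulse}
For any guiding field, $\int_0^Tw_j^+\,|\partial_rG|\,dt\leq C$.
\end{lema}

\begin{proof}
Let $w(t)=w_j^+(y(t))$. Both $w$ and $\dot w$ are $o(1)$. By \eqref{normal},
\begin{equation}\label{parts}
\int_{t_0}^{t_1}wF\,dt=w(t_0)\,\dot r(t_0)-w(t_1)\,\dot r(t_1)+O(t_1-t_0).
\end{equation}
In particular $\int_0^TwF=O(1)$. Since $rF\geq0$, and $F=0$ where $r=0$, it suffices to bound the integral over the set $r>0$. A component of this set that contains $T$ contributes $O(1)$.

Let $(t_0,t_1)$ be any other component. Put $\tau=t_1-t_0$, $v=\dot r(t_0)\geq0$ and $w_0=w(t_0)$. We claim that $w_0v\leq C\tau$. We may assume $\tau<w_0v$. Then $\tau=o(v)$ and $\tau=O(w_0)$, so $w\geq w_0/2$ on the component. As $\ddot r\leq C$ there, we get $\dot r\leq2v$ and $r\leq2v\tau\leq2w_0v^2$. By \eqref{slope}, $|A|=o(v)$.

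Let $t_*$ be the first time in the component with $\dot r=v/2$. On $[t_0,t_*]$,
\[
\dot G=\partial_rG\,\bigl(\dot r-A(\dot y)\bigr)\geq c\,vF,\qquad\int_{t_0}^{t_*}F\,dt=\frac v2+O(\tau)\geq\frac v4 .
\]
Hence $G(t_*)\geq cv^2/4$, while \eqref{profile} gives $G(t_*)\leq8v\tau/w_0$. This proves the claim.

Reversing time, $w(t_1)|\dot r(t_1)|\leq C\tau$ as well. By \eqref{parts} each component contributes $O(\tau)$, and the lengths add up to at most $T$.
\end{proof}

\begin{lema}\label{Thin}
In case \eqref{thin} there are crossing motions.
\end{lema}

\begin{proof}
The ratios $q_j=w_j^-/w_j^+$ form a family. After shrinking, and exchanging the sides if necessary, eventually $q_j\leq1$ and $q_j$ is monotone in each variable in a fixed direction.

We may further assume that either $q_j\to0$ at every point, or $\liminf q_j>0$ at every point. Indeed, suppose that $q_j$ is nondecreasing in $\rho$. If a subsequence tends to zero at one point, then by monotonicity it does so on a sector; if none does, the second alternative holds. Suppose instead that $q_j$ is nonincreasing in $\rho$. If a subsequence is bounded away from zero at one point, then it is so on a sector; if none is, the first alternative holds.

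\emph{First alternative.} By Lemma \ref{Families}, $\partial_yq_j\to0$ on compact sets. Take the widening field. For $X\in\W$, \eqref{widen} gives
\[
Xw_j^-=q_j\,Xw_j^++w_j^+\,Xq_j\geq-o(1)\,w_j^+ .
\]
For $s\leq s_j^-$ the value $Xw_-(y,s)$ lies between $0$ and $Xw_j^-(y)$, by monotonicity in $s$. So \eqref{work} gives $dG(V)\leq o(1)\,w_j^+|\partial_rG|$ on the lower side, and $dG(V)\leq0$ on the upper side. By Lemma \ref{Impulse}, $W\leq o(1)$. Lemma \ref{Outward} or Corollary \ref{InwardCor} applies.

\emph{Second alternative.} By Lemma \ref{Families}, $\partial_y\log q_j$ is bounded on compact sets. If some $X\in\V$ has both $Xw_+\geq0$ and $Xw_-\geq0$, then its outward field gives $W\leq0$ and Lemma \ref{Outward} applies.

Otherwise, for each $X\in\V$ one of the functions $X\log w_j^\pm$ is negative, and so both are bounded above on $K$. Since $X\log w_\pm$ is monotone in $s$ and $s_j^\pm\to0$, we get $Xw_\pm\leq Cw_\pm$ on $K$ for all small $s$. For the inward field, \eqref{work} and \eqref{normal} then give
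\[
dG(V)\leq C\,rF=-C\,r\ddot r+o(1).
\]
Hence $W(t)\leq C\int_0^t\dot r^2\,dt'+o(1)$. Since $\dot r=dr(\dot x-V)$, we have $\dot r^2\leq C\Delta$, and Corollary \ref{InwardCor} applies.
\end{proof}

\subsection{Higher codimension}

Suppose now that $m\geq2$ and that the conditions in (b) hold. Since $\dim_0M=d$, the points of $S$ near $0$ that lie in the closure of $M\setminus S$ form a set of dimension less than $d$. We avoid it by shrinking. After replacing $k$ by a larger integer, $|f|\geq|r|^k$ for small $r$ over each compact subset of $\Gamma$. Because $m\geq2$, the sign of $f$ is constant on a punctured neighborhood of $S$, and we may take it positive. Then $g$ is nondecreasing to the right of zero. Put
\[
\alpha=\frac1{4k},\qquad N=4nk,\qquad L=\log\frac1s,\qquad Q_s=\{(y,r):\ |r|\leq s^{4\alpha},\ s^N\leq f\leq s\}.
\]

We shall correct the guiding field so that $f$ does not increase along it in $Q_s$. The following theorem reduces this to a problem on finitely many points.

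\begin{teo}[Fefferman and Shvartsman \cite{FS}]\label{Selection}
Let a nonempty compact convex set $\mathcal C(x)\subset\R^m$ be given for each point $x$ of a metric space. Suppose that on every subset with at most $2^m$ points there is a $\Lambda$-Lipschitz map $v$ with $v(x)\in\mathcal C(x)$. Then there is such a map on the whole space with Lipschitz constant $C\Lambda$, where $C$ depends only on $m$.
\end{teo}

\begin{lema}\label{Field}
After shrinking, there is a continuous $\beta_1(\rho)>0$ with $\int_0^{\delta_0}\beta_1\,d\rho/\rho<\infty$ and the following property. For each $X\in-\V$, each compact box $K\subset\Gamma$ and all small $s$, there is a map $v:K\times\R^m\to\R^m$ such that:
\begin{enumerate}
\item $Xf+v\cdot\partial_rf\leq0$ at the points of $Q_s$ over $K$;
\item $|v|\leq s^\alpha$, and $v$ is $s^\alpha$-Lipschitz in $y$ and $\beta_1(\rho)L$-Lipschitz in $r$.
\end{enumerate}
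\end{lema}

\begin{proof}
It suffices to treat one field $X$. For $x\in Q_s$ let
\[
\mathcal C(x)=\{v\in\R^m:\ |v|\leq s^{3\alpha},\ Xf(x)+v\cdot\partial_rf(x)\leq-f(x)\}.
\]
Let $d_0(x,x')=|r-r'|+s^{2\alpha}|y-y'|$, and give $Q_s$ the metric $d_1=d_0+s^{N+1}$ between distinct points. The \emph{window} at $y$ is the part of $Q_s$ over the closed ball of radius $s^\alpha$ about $y$. It is eventually nonempty.

\emph{Step 1: the worst tuple.} The \emph{cost} of a $2^m$-tuple of points is the least $d_1$-Lipschitz constant of a selection of $\mathcal C$ on it, and is infinite if there is no selection. Let $\Lambda(y,s)$ be the supremum of the costs in the window at $y$. By definable choice there is a tuple $x_i(y,s)=(y_i,r_i)$ in this window whose cost is at least $\min(\Lambda/2,1/s)$.

By Lemma \ref{Families}, $y_i-y\to0$ in $C^1$ on compact sets. By the contraction principle, eventually each point is the value of $y_i(\cdot,s)$ at exactly one $y$. Therefore $r_i=R_i(y_i,s)$ for definable maps $R_i$, and eventually $(y,R_i(y,s))\in Q_s$. We will obtain a selection on the tuple by differentiating these maps.

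\emph{Step 2: logarithmic derivatives.} Let $\varphi$ be one of the functions $\varphi_i=f(y,R_i(y,s))$, or a component of some $R_i-R_l$. After shrinking, either $|\varphi|\leq s^{N+2}$ eventually or $|\varphi|\geq s^{N+2}$ eventually. In the first case, Lemma \ref{Families} applied to $\varphi/s^{N+3/2}$ gives
\begin{equation}\label{tiny}
X\varphi,\ s\,\partial_s\varphi=O(s^{N+3/2}).
\end{equation}
In the second case $s\,\partial_s\varphi/\varphi$ has a definable limit $\nu(y)$. By l'H\^opital's rule $\nu=\lim\log|\varphi|/\log s$, so $0\leq\nu\leq N+2$. By Lemma \ref{Families} the convergence is $C^1$ on compact sets. By Lemma \ref{Dini} applied to $\nu$, we have $|X\nu|\leq\beta_1$ for a function $\beta_1$ as in the statement, which we take common to all the $\varphi$. Integrating the identity $s\,\partial_s(X\varphi/\varphi)=X(s\,\partial_s\varphi/\varphi)$ in $s$, we find that eventually
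\begin{equation}\label{logder}
|X\varphi|\leq2\beta_1L\,|\varphi|,\qquad|s\,\partial_s\varphi|\leq(N+3)\,|\varphi| .
\end{equation}
The functions $\varphi_i$ fall in the second case with $\nu\geq1$, so $s\,\partial_s\varphi_i\geq\varphi_i/2$ eventually.

\emph{Step 3: a selection on the tuple.} Fix a window, and let $\lambda=6\beta_1L$ with $\beta_1$ evaluated at its center. Note that $\lambda\to\infty$. Put $\mathcal D=X-\lambda s\,\partial_s$ and $v_i=(\mathcal DR_i)(y_i,s)$. By the chain rule and Step 2, at $x_i$ we have
\[
Xf+v_i\cdot\partial_rf=\mathcal D\varphi_i\leq\Bigl(\frac13+o(1)-\frac12\Bigr)\lambda\,\varphi_i\leq-\varphi_i .
\]
Lemma \ref{Families} applied to $R_i/s^{7\alpha/2}$ shows that $R_i$, $\mathcal DR_i$ and their $y$-derivatives are $o(s^{3\alpha})$. In particular $v_i\in\mathcal C(x_i)$. If $x_i\neq x_l$, then \eqref{tiny} and \eqref{logder} give
\begin{align*}
|v_i-v_l|&\leq|\mathcal D(R_i-R_l)(y_i,s)|+s^{3\alpha}|y_i-y_l|\\
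&\leq C\lambda\,|(R_i-R_l)(y_i,s)|+s^{N+1}+s^{3\alpha}|y_i-y_l|\ \leq\ C'\lambda\,d_1(x_i,x_l),
\end{align*}
where $C$ and $C'$ depend only on $n$ and $N$. At a repeated point we keep one of the values. So the cost of the tuple is at most $C'\lambda<1/s$, and therefore $\Lambda\leq2C'\lambda$. In particular no set $\mathcal C(x)$ in the window is empty.

\emph{Step 4: extension.} By Theorem \ref{Selection}, each window carries a selection $v^0$ with $d_1$-Lipschitz constant $\Lambda'=C''\lambda$. Replace each component of $v^0$ by
\[
x\mapsto\inf_{x'}\bigl(v^0(x')+\Lambda'd_0(x,x')\bigr),
\]
with $x'$ in the window, and truncate it to $[-s^{3\alpha},s^{3\alpha}]$. The new components are defined everywhere and are $\Lambda'$-Lipschitz for $d_0$. On the window they differ from the old ones by at most $\Lambda's^{N+1}=o(s^N)$. Since $f\geq s^N$ and $\partial_rf$ is bounded, item 1 holds on the window.

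Glue these maps with a partition of unity in $y$, subordinate to balls of radius $s^\alpha$, with bounded overlap and gradients $O(s^{-\alpha})$. Item 1 is preserved by convexity. The result is $O(s^{3\alpha})$ in size, and its Lipschitz constant in $y$ is $O(s^{2\alpha}L)$. Its Lipschitz constant in $r$ is $\beta_1(\rho)L$ times a factor depending only on $n$ and $N$, which we absorb in $\beta_1$.
\end{proof}

\begin{lema}\label{Higher}
There are crossing motions for the inward field that start at $\rho\geq\delta/2$.
\end{lema}

\begin{proof}
Choose $s=s_j\in(0,1/j]$ at which $g(s)/s$ is at least half its supremum over $(0,1/j]$. Take $U_j=0$ and $\varepsilon_j^2=g(s)$. Then $G\leq2f/s$ where $0\leq f\leq s$. Consider the initial conditions
\[
\delta-s\leq\rho\leq\delta,\qquad|\theta-\gamma(\rho)|\leq s,\qquad|r|\leq s^2,\qquad\|\dot x-V\|\leq s .
\]
They have $\E(0)=O(s)$ and energy less than one. So $f<s$ and $|r|<s^{4\alpha}$ on $[0,T]$.

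We claim that one of these motions stays in $Q_s$. The initial conditions fill a set of Liouville measure at least $cs^{3n}$. A motion that enters $f<s^N$ during $[0,T]$ reaches $|r|\leq s^{4n}$. It then spends a time at least $cs^{4n}$ in the set where $|r|\leq2s^{4n}$, $\|\dot x\|\leq2$ and $y$ lies in a fixed compact neighborhood of $K$. Since $m\geq2$, this set has measure $O(s^{8n})$. The flow preserves the measure and $T\leq2\delta$. By Fubini's theorem the initial conditions of such motions have measure $O(s^{4n})$, which proves the claim for large $j$.

Follow a motion that stays in $Q_s$. Write $-X_\gamma=\sum c_X(\rho)X$ as a convex combination of $-\V$, take the maps $v_X$ of Lemma \ref{Field}, and set
\[
Y=\|X_\gamma\|^{-1}\sum_Xc_X\;v_X\cdot\partial_r .
\]
Then $df(V+Y)\leq0$ along the motion. As $g$ is nondecreasing, $dG(V)\leq-dG(Y)$. By Lemma \ref{Geometry}, $\|\partial_{r_i}\|/\|X_\gamma\|$ and $\rho|\dot r|/\|\dot x-V\|$ are bounded independently of $\rho_0$. Hence $\|Y\|=O(s^\alpha)$ and, for almost every $t$,
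\[
\|\nabla_{\dot x}Y\|\leq C_1\frac{\beta_1L}{\rho}\,\|\dot x-V\|+O(s^\alpha),
\]
where $C_1$ does not depend on $\rho_0$ or $\delta$. Integrating the identity
\[
-dG(Y)=\frac d{dt}\langle Y,\dot x-V\rangle-\langle\nabla_{\dot x}Y,\dot x-V\rangle+\langle Y,\nabla_{\dot x}V\rangle
\]
we obtain
\[
W(t)\leq2C_1L\int_0^t\frac{\beta_1}{\rho}\,\Delta\,dt'+O(s^\alpha).
\]
Lemma \ref{Inward}, Gronwall's inequality and $|\dot\rho|\geq1/2$ now give
\[
\max\E\leq Cs^\alpha\exp\Bigl(4C_1L\int_0^\delta\beta_1\,\frac{d\rho}\rho\Bigr).
\]
If $\delta$ was taken so that $4C_1\int_0^\delta\beta_1\,d\rho/\rho\leq\alpha/2$, the right hand side is $O(s^{\alpha/2})$. The motions cross.
\end{proof}

\begin{proof}[Proof of the Theorem]
The case $d=n$ was settled when the coordinates were constructed. If $d=n-1$, Lemmas \ref{Thick}, \ref{Wells} and \ref{Thin} provide crossing motions for every $g$. If $d\leq n-2$ and (b) holds, Lemma \ref{Higher} provides them.

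In all cases $\delta$ is fixed and $\rho_0$ is arbitrarily small. Undo the rescaling, and reverse time if the guiding field is inward. We obtain solutions of \eqref{Newton} that start at Euclidean distance $\rho_0$ from $p$, with speed at most $2\varepsilon_j$, and reach distance at least $\delta/2$. Since $\varepsilon_j\to0$, the equilibrium $(p,{\bf 0})$ is Lyapunov unstable.
\end{proof}

\end{document}
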